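# DENOMINATORS IN RINGS OF QUOTIENTS OF $C(X)$

Claude

*Autonomous unpublished manuscript*

# Preface

Let $Q(X)$ and $Q_{cl}(X)$ be the maximal and the classical ring of quotients of $C(X)$. Fine, Gillman, and Lambek represented them as direct limits of the rings $C(V)$, taken over the dense open sets and over the dense cozero-sets, respectively. They also observed that the two rings agree when $X$ is metric. We sharpen both representations, with best possible bounds, and apply the results to the question of when the rings agree.

Let $\lambda$ be an infinite cardinal such that every regular open set in $\beta X$ is a union of at most $\lambda$ cozero-sets. Put $\lambda^\#=\max(\mathfrak d,\operatorname{cf}[\lambda]^{\le\omega})$. (The cardinals are defined in 1.4.) However large $X$ may be, the dense unions of at most $\lambda^\#$ cozero-sets suffice to represent $Q(X)$. When $\lambda=\aleph_0$, the dense unions of fewer than $\mathfrak b$ cozero-sets yield only $Q_{cl}(X)$. Neither bound can be improved (2.3).

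In [Hager & Martinez (1993)], $X$ is called *fraction-dense* if $Q_{cl}(X)$ contains all the idempotents of $Q(X)$, and *strongly fraction-dense* if $Q_{cl}(X)=Q(X)$. To our knowledge, it has remained open since that paper whether the two notions differ. They do. For $D$ discrete, the compact space $\beta D\times[0,1]$ is always fraction-dense, and it is strongly fraction-dense exactly when $|D|<\mathfrak b$ (3.5).

More generally, let $K$ be a compact space whose regular open sets are cozero-sets, and let $M$ be a complete metric space, of any weight, without isolated points. We determine exactly when $Q=Q_{cl}$ on $K\times M$ (4.5). Finally, we characterize the spaces $X$ for which $Q=Q_{cl}$ on every dense subspace of every product of $X$ with a metric space (5.2).

All the proofs are carried out in ZFC.

# 1. Denominators

**1.1.** PRELIMINARIES. Spaces are completely regular and Hausdorff. A *cellular family* is a family of disjoint nonvoid open sets. $\mathbf N$ denotes the positive integers, and $w$ denotes weight.

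We take our notation from [Fine, Gillman & Lambek (1966)], cited as [FGL], and use these results from it.

(a) $Q(X)=\varinjlim C(V)$ over the dense open sets $V$, and $Q_{cl}(X)=\varinjlim C(V)$ over the dense cozero-sets [FGL, 2.6].

(b) An ideal of $C^*(X)$ is dense (has zero annihilator) exactly when the cozero-sets of its members have dense union [FGL, 2.2].

(c) Restriction identifies $Q(\beta X)$ with $Q(X)$, and $Q_{cl}(\beta X)$ with $Q_{cl}(X)$ [FGL, 3.1 and 3.8].

We also use some standard topology [Engelking (1989)]. A $\sigma$-locally finite union of cozero-sets is a cozero-set, and so is a cozero-set of a cozero-set. A metric space has a $\sigma$-discrete base, and the points of a closed discrete set in it have a discrete family of open neighborhoods.

**1.2.** DOMAINS. Let $f\in C(V)$, with $V$ dense and open in $X$. We write $\operatorname{dom}f$ for the set of points of $X$ at which $f$ has a finite limit. The limits define a continuous function on $\operatorname{dom}f$, again denoted by $f$. This is the irreducible continuation of [FGL, 3.9]; it depends only on the element of $Q(X)$ that $f$ represents.

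LEMMA. *If $f\in Q(X)$ is bounded, then $\operatorname{dom}f=\bigcap_{n\in\mathbf N}G_n$, where each $G_n$ is a union of two regular open sets.*

PROOF. The limit fails to exist at $x$ exactly when, for some rationals $r<s$, the point $x$ lies in the closures of both open sets $\{v\in V:f(v)<r\}$ and $\{v\in V:f(v)>s\}$. The complement of each of these closures is regular open. ∎

**1.3.** THE NUMBER OF DENOMINATORS. For $f\in Q(X)$, let $\operatorname{den}f$ be the least *infinite* cardinal $\kappa$ such that $\operatorname{dom}f$ contains a dense union of at most $\kappa$ cozero-sets.

LEMMA.

(1) *$\operatorname{den}f=\aleph_0$ if and only if $f\in Q_{cl}(X)$.*

(2) *For infinite $\kappa$, $\operatorname{den}f\le\kappa$ if and only if $fI\subset C^*(X)$ for some dense ideal $I$ of $C^*(X)$ with at most $\kappa$ generators. Hence $\operatorname{den}f$ is the same in $X$ as in $\beta X$.*

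(3) *If $u=f/(1+|f|)$, then $\operatorname{dom}u\supset\operatorname{dom}f$ and $\operatorname{den}u=\operatorname{den}f$.*

PROOF. (1). This follows from (a).

(2). If $d$ and $fd$ belong to $C^*(X)$, then $(fd)/d$ continues $f$ to $\operatorname{coz}d$. Conversely, let $\operatorname{coz}g\subset\operatorname{dom}f$, with $g\in C^*(X)$. Put $d=g/(1+f^2)$ on $\operatorname{coz}g$ and $d=0$ elsewhere. Both $|d|$ and $|fd|$ are at most $|g|$, so that $d,fd\in C^*(X)$. Also $\operatorname{coz}d=\operatorname{coz}g$. Now apply (b) and (c).

(3). We have $\operatorname{dom}f=\{x\in\operatorname{dom}u:|u(x)|<1\}$. Hence if $W$ is a cozero-set in $X$ contained in $\operatorname{dom}u$, then $W\cap\operatorname{dom}f$ is a cozero-set, dense in $W$. ∎

REMARK. Rings of quotients formed from dense ideals with a restricted number of generators are studied in [Hager & Martinez (2002)]. A maximal cellular family of cozero-sets in $V$ gives the elementary bound: $\operatorname{den}f$ is at most the cellularity of $X$. This includes the known fact that $Q=Q_{cl}$ under the countable chain condition.

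**1.4.** CARDINALS. Call a subset of $\mathbf N^{\mathbf N}$ *bounded* if it is bounded in each coordinate. Then $\mathfrak b$ is the least cardinal of a subset that is not a countable union of bounded sets, and $\mathfrak d$ is the least number of bounded sets that cover $\mathbf N^{\mathbf N}$. The cardinal $\mathfrak b$ is regular, and
$$\aleph_1\le\mathfrak b\le\mathfrak d\le2^{\aleph_0}.$$
The equality $\mathfrak b=\aleph_1$ is independent of ZFC. (See [van Douwen (1984)].)

For infinite $\lambda$, $\operatorname{cf}[\lambda]^{\le\omega}$ is the least size of a family of countable subsets of $\lambda$ such that every countable subset lies in some member. Put
$$\lambda^\#=\max(\mathfrak d,\operatorname{cf}[\lambda]^{\le\omega}).$$
Then $\lambda\le\lambda^\#\le\lambda^{\aleph_0}$ and $\aleph_0^\#=\mathfrak d$.

LEMMA. *There is a family $\mathcal F$ of at most $\lambda^\#$ sequences of finite subsets of $\lambda$ such that every such sequence is contained, term by term, in a member of $\mathcal F$.*

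PROOF. Let $S=\{s_1,s_2,\dots\}$ range over a cofinal family of countable sets of least size, each with a fixed enumeration. Let $b$ range over the bounds of $\mathfrak d$ bounded sets covering $\mathbf N^{\mathbf N}$. Take the sequences $(\{s_1,\dots,s_{b(n)}\})_n$. ∎

**1.5.** OZ-SPACES. A space is an *Oz-space* if every regular open set is a cozero-set [Blair (1976)]. Metric spaces are Oz-spaces. So are extremally disconnected spaces, such as $\beta D$ for discrete $D$. A dense subspace of an Oz-space is again one, since its regular open sets are traces of regular open sets.

Every idempotent of $Q(X)$ equals $1$ on some regular open set $U$ and $0$ on $X-\operatorname{cl}U$. Hence *every Oz-space is fraction-dense*.

The argument in the next lemma is a familiar one.

LEMMA. *Let $K$ be an Oz-space. Then $K\times M$ is an Oz-space for every metric $M$. For infinite $\lambda$, every regular open set in $K\times[0,1]^\lambda$ is a union of at most $\lambda$ cozero-sets.*

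PROOF. Let $\mathcal B$ be a base of cozero-sets for the second factor, and let $W$ be regular open in the product. For $B\in\mathcal B$, let $A_B$ be the largest open set in $K$ with $A_B\times B\subset W$. Since
$$(\operatorname{int}\operatorname{cl}A_B)\times B\subset\operatorname{int}\operatorname{cl}W=W,$$
$A_B$ is regular open, hence a cozero-set. Clearly $W=\bigcup_BA_B\times B$. Choose $\mathcal B$ to be $\sigma$-discrete in the first case and of cardinal $\lambda$ in the second. ∎

# 2. Representation of $Q(X)$ and $Q_{cl}(X)$

The two lemmas below use a standard device: the compact subsets of a $G_\delta$ are controlled by sequences of finite bounds (cf. [van Douwen (1984)]).

**2.1 LEMMA** *Let $X$ be locally compact, and let every regular open set in $X$ be a union of at most $\lambda$ cozero-sets, where $\lambda$ is infinite. Then $\operatorname{den}f\le\lambda^\#$ for all $f\in Q(X)$.*

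PROOF. By (3) of 1.3, we may assume $f\in C^*(V)$, with $V$ dense and open. Write $\operatorname{dom}f=\bigcap_nG_n$ as in 1.2. Any cozero-set $\operatorname{coz}g$ is the union of the open sets $\{|g|>1/k\}$, and it contains their closures. Hence we can write
$$G_n=\bigcup_{i<\lambda}H_{n,i},\qquad H_{n,i}\text{ open},\quad\operatorname{cl}H_{n,i}\subset G_n.$$
For $F=(F_n)$ in the family $\mathcal F$ of 1.4, define
$$E_F=\bigcap_n\bigcup_{i\in F_n}\operatorname{cl}H_{n,i}.$$
This is a closed set contained in $\operatorname{dom}f$. Its interior is regular open, and so is a union of at most $\lambda$ cozero-sets.

Each $x\in V$ has a compact neighborhood $T\subset V$. For each $n$, finitely many of the $H_{n,i}$ cover $T$. Therefore $T\subset E_F$ for some $F\in\mathcal F$. Thus
$$V\subset\bigcup_{F\in\mathcal F}\operatorname{int}E_F\subset\operatorname{dom}f,$$
and $\operatorname{den}f\le\lambda\cdot\lambda^\#=\lambda^\#$. ∎

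**2.2 LEMMA** *Let $X$ be an Oz-space and let $f\in Q(X)$. If $\operatorname{dom}f$ contains fewer than $\mathfrak b$ compact sets whose interiors have dense union, then $f\in Q_{cl}(X)$.*

PROOF. Again we may assume $f$ bounded. By 1.2, $\operatorname{dom}f=\bigcap_n\operatorname{coz}g_n$ for suitable $g_n\in C(X)$. For $a\in\mathbf N^{\mathbf N}$, the set
$$E_a=\{x:|g_n(x)|\ge1/a(n)\text{ for all }n\}$$
is closed, lies in $\operatorname{dom}f$, and increases with $a$.

Each of the given compact sets $T_j$ lies in some $E_{a_j}$. As there are fewer than $\mathfrak b$ of them, there exist $b_1,b_2,\dots$ such that each $a_j$ is everywhere at most some $b_k$. Then $\bigcup_k\operatorname{int}E_{b_k}$ contains every $\operatorname{int}T_j$, so it is dense. Being a countable union of regular open sets, it is a cozero-set. ∎

**2.3 REPRESENTATION THEOREM** *Let $X$ be any space, and let $\lambda$ be an infinite cardinal such that every regular open set in $\beta X$ is a union of at most $\lambda$ cozero-sets.*

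(1) *$Q(X)=\varinjlim C(V)$, the limit being taken over the dense unions $V$ of at most $\lambda^\#$ cozero-sets in $X$.*

(2) *If $\lambda=\aleph_0$, then $Q_{cl}(X)=\varinjlim C(V)$, the limit being taken over the dense unions $V$ of fewer than $\mathfrak b$ cozero-sets in $X$.*

(3) *For no $\lambda$ can the cardinal $\lambda^\#$ in (1) be lowered. In (2), "fewer than" cannot be replaced by "at most".*

PROOF. Both families of sets $V$ are closed under finite intersection. The limits in (1) and (2) are therefore the subrings of $Q(X)$ given by $\operatorname{den}f\le\lambda^\#$ and by $\operatorname{den}f<\mathfrak b$. By (2) of 1.3, we may assume $X=\beta X$.

(1). Apply Lemma 2.1.

(2). Suppose $\operatorname{dom}f$ contains a dense union of fewer than $\mathfrak b$ sets $\operatorname{coz}g$. The corresponding compact sets $\{|g|\ge1/k\}$ satisfy the hypothesis of Lemma 2.2, so $f\in Q_{cl}(X)$. The reverse inclusion is clear.

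(3). This is proved in 3.4. ∎

Thus, on a compact Oz-space, a function in $Q(X)$ that cannot be written with one denominator needs at least $\mathfrak b$ of them, and never more than $\mathfrak d$.

**2.4 COROLLARY** *If $X$ is a locally compact Oz-space in which every cellular family has fewer than $\mathfrak b$ members, then $Q(X)=Q_{cl}(X)$.*

PROOF. Given $f\in C(V)$, with $V$ dense and open, take a maximal cellular family of sets with compact closure in $V$. Its union is dense, and Lemma 2.2 applies. ∎

# 3. Equicontinuous Families

**3.1.** TAME SETS. Let $(\varphi_i)_{i\in I}$ be a family of continuous functions on a nonvoid space $L$. We call $J\subset I$ *tame* if the family $(\varphi_i)_{i\in J}$ is equicontinuous at every point of some nonvoid open set in $L$.

Given a cellular family $(U_i)_{i\in I}$ in a compact space $K$, we define the *associated function* $f\in Q(K\times L)$ by
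$$f(x,t)=\varphi_i(t)\quad(x\in U_i),\qquad f(x,t)=0\quad\Big(x\notin\operatorname{cl}\bigcup_iU_i\Big).$$

LEMMA. *Suppose that $\operatorname{den}f\le\kappa$ and that every open cover of $L$ has a subcover with at most $\kappa$ members. Then $I$ is a union of at most $\kappa$ tame sets.*

PROOF. Since $K$ is compact, $K\times L$ has the same covering property as $L$. So do its cozero-sets, which are $F_\sigma$'s. Let $W\subset\operatorname{dom}f$ be a dense union of at most $\kappa$ cozero-sets. Then $W$ is a union of at most $\kappa$ nonvoid open rectangles $A\times B$ with $(\operatorname{cl}A)\times B\subset W$.

For such a rectangle, $f$ is continuous on $(\operatorname{cl}A)\times B$. By compactness of $\operatorname{cl}A$, the functions $f(x,\cdot)$, for $x\in\operatorname{cl}A$, are equicontinuous at every point of $B$. They include $\varphi_i|B$ whenever $U_i$ meets $A$. So $\{i:U_i\cap A\ne\emptyset\}$ is tame. These sets cover $I$, because each $U_i\times L$ meets $W$. ∎

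**3.2 LEMMA** *Let $L$ be a nonvoid separable metric space without isolated points. There is a family $(\varphi_a)$ in $C(L)$, indexed by $\mathbf N^{\mathbf N}$, for which every tame set is bounded.*

PROOF. Let $\rho$ be the metric and $S$ a countable dense set. Enumerate $S\times\mathbf N$ as $(q_m,n_m)$, $m\in\mathbf N$.

Fix $a$. For each $m$, choose $y_m$ with $0<\rho(y_m,q_m)<1/a(n_m)$, and a continuous $\psi_m:L\to[0,1]$ with $\psi_m(y_m)=1$ and $\psi_m(q_m)=0$. Choose $\varepsilon_m\in\{0,1\}$ successively so that
$$\Big|\sum_{k\le m}\varepsilon_k4^{-k}\big(\psi_k(y_m)-\psi_k(q_m)\big)\Big|\ge\tfrac12\,4^{-m}.$$
This is possible because the two choices give sums that differ by $4^{-m}$. Put $\varphi_a=\sum_k\varepsilon_k4^{-k}\psi_k$. Since $\sum_{k>m}4^{-k}=4^{-m}/3$, we get
$$|\varphi_a(y_m)-\varphi_a(q_m)|\ge4^{-m}/6\qquad(m\in\mathbf N).$$

Now let $J$ be tame. Then $(\varphi_a)_{a\in J}$ is equicontinuous at some $q\in S$. Given $n$, let $(q,n)=(q_m,n_m)$. There is $\delta>0$ such that $|\varphi_a(y)-\varphi_a(q)|<4^{-m}/6$ whenever $a\in J$ and $\rho(y,q)<\delta$. For each $a\in J$, the point $y_m$ chosen for $a$ therefore satisfies $\delta\le\rho(y_m,q)<1/a(n)$. Hence $a(n)<1/\delta$. ∎

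**3.3 LEMMA** *There is a family $(\varphi_S)$ in $C([0,1]^\lambda)$, indexed by the countable sets $S\subset\lambda$, for which every tame set of indices has countable union.*

PROOF. Put $\varphi_S(t)=\sum_{s\in S}c_{S,s}\,t_s$, where the coefficients are positive and have sum at most $1$.

Let $(\varphi_S)_{S\in J}$ be equicontinuous at $t$. For each $n$ there is a finite $F_n\subset\lambda$ such that $|\varphi_S(t')-\varphi_S(t)|<1/n$ whenever $S\in J$ and $t'$ agrees with $t$ on $F_n$. If $S\in J$ and $s\in S-F_n$, then changing $t_s$ by $1/2$ shows that $c_{S,s}<2/n$. This cannot hold for all $n$. Hence every $S\in J$ lies in $\bigcup_nF_n$. ∎

**3.4.** PROOF OF (3) OF THEOREM 2.3. Let $L=[0,1]^\lambda$. On $L$ we have the family of 3.3. We also have the family of 3.2 for $[0,1]$, composed with one coordinate projection; its tame sets are still bounded, since the projection is open.

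Join the two families into one, indexed by a set $D$, and give $D$ the discrete topology. By 1.5, the compact space $\beta D\times L$ satisfies the hypothesis of 2.3. Let $f$ be the function associated with the cellular family of points of $D$, and put $\kappa=\operatorname{den}f$.

By 3.1, $D$ is a union of at most $\kappa$ tame sets. Lemma 3.2 gives $\kappa\ge\mathfrak d$, and Lemma 3.3 gives $\kappa\ge\operatorname{cf}[\lambda]^{\le\omega}$. So $\operatorname{den}f=\lambda^\#$, and the bound in (1) is attained.

For the second assertion, let $D\subset\mathbf N^{\mathbf N}$ be a set of cardinal $\mathfrak b$ that is not a countable union of bounded sets. Give it the discrete topology. With $\varphi_a$ as in 3.2, define
$$f(a,t)=\varphi_a(t)\qquad(a\in D,\ t\in[0,1]).$$
Then $f$ is continuous on a dense union of $\mathfrak b$ cozero-sets in the compact Oz-space $\beta D\times[0,1]$. By 3.1 and 3.2, $\operatorname{den}f>\aleph_0$. So $f\notin Q_{cl}$. ∎

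**3.5 THEOREM** *Let $K$ be a compact Oz-space, and let $L$ be a nonvoid, separable, locally compact metric space without isolated points. Then $K\times L$ is fraction-dense. It satisfies $Q=Q_{cl}$ if and only if every cellular family in $K$ has fewer than $\mathfrak b$ members.*

PROOF. By 1.5, $K\times L$ is an Oz-space, hence fraction-dense.

*Necessity.* Suppose $K$ has a cellular family of cardinal $\mathfrak b$. Index it by a subset of $\mathbf N^{\mathbf N}$ that is not a countable union of bounded sets. By 3.1, the function associated with the family of 3.2 is not in $Q_{cl}$.

*Sufficiency.* A cellular family of cardinal $\mathfrak b$ in $K\times L$ could be shrunk to one consisting of rectangles $A_i\times B_i$, with the $B_i$ taken from a countable base. As $\mathfrak b$ is regular and uncountable, $\mathfrak b$ of the $B_i$ would coincide. The corresponding $A_i$ would be disjoint, contrary to hypothesis. Hence Corollary 2.4 applies. ∎

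COROLLARY. *For discrete $D$, the compact fraction-dense space $\beta D\times[0,1]$ is strongly fraction-dense if and only if $|D|<\mathfrak b$.*

REMARK. The equality $Q=Q_{cl}$ holds on each factor. On the product it fails for $|D|=2^{\aleph_0}$, and it is independent of ZFC for $|D|=\aleph_1$.

# 4. Equality of $Q$ and $Q_{cl}$ on Products

**4.1.** SPACES OF TYPE $\lambda$. A space is *nowhere locally compact* if no point has a compact neighborhood. We say that $L$ is *of type $\lambda$* if it is nonvoid, completely metrizable, and nowhere locally compact, and all its nonvoid open sets have weight $\lambda$. Necessarily $\lambda$ is infinite.

Let $\Sigma$ denote the space of all sequences in the discrete set $\lambda$. For a finite sequence $s$, the *cylinder* $[s]$ is the set of members of $\Sigma$ that begin with $s$.

The embedding in the next lemma is of a classical kind, going back to Hurewicz and A. H. Stone.

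LEMMA. *Let $L$ be of type $\lambda$, and let $G$ be a nonvoid open set in $L$.*

(1) *$G$ contains $\lambda$ nonvoid open sets that form a discrete family in $L$.*

(2) *$G$ contains a copy of $\Sigma$ that is closed and nowhere dense in $L$.*

PROOF. Fix a complete metric on $L$.

(1). It suffices to find a subset of $G$, of cardinal $\lambda$, that is closed and discrete in $L$. In any nonvoid open set, choose a maximal $1/n$-separated subset for each $n$. Their union is dense in that open set, so their cardinals have supremum $\lambda$. If $\lambda$ has uncountable cofinality, one of these subsets of $G$ will do.

Otherwise, write $\lambda=\sup_k\lambda_k$ with $\lambda_k<\lambda$. Since $\operatorname{cl}G$ is not compact, it contains an infinite closed discrete set. Intersecting a discrete family of neighborhoods with $G$, we get a discrete sequence of nonvoid open sets $H_k\subset G$. In each $H_k$, take a set of cardinal at least $\lambda_k$ that is $1/n$-separated for some $n$. The union is as required.

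(2). Put $G_\emptyset=G$. Given $G_s$, use (1) to choose a discrete family $(G_{s^\frown\xi})_{\xi<\lambda}$ of nonvoid open sets, with closures in $G_s$ and diameters at most $2^{-|s|}$. For each $n$, the sets $G_s$ with $|s|=n$ form a discrete family. Hence
$$P=\bigcap_n\bigcup_{|s|=n}\operatorname{cl}G_s$$
is closed. By completeness, each $t\in\Sigma$ determines a single point of $\bigcap_nG_{t|n}$. This correspondence carries $[s]$ onto $P\cap G_s$ and is a homeomorphism of $\Sigma$ onto $P$. The sequences that omit the value $0$ form a closed, nowhere dense copy of $\Sigma$ within it. ∎

**4.2 LEMMA** *Let $L$ be of type $\lambda$. There is a family $(\varphi_\alpha)_{\alpha<\lambda^+}$ in $C(L)$ for which every tame set has at most $\lambda$ members.*

PROOF. We use the classical boundedness argument for well-founded trees (cf. [Kechris (1995)]).

Define open-and-closed sets $C_\alpha\subset\Sigma$ recursively. Let $C_0$ consist of the sequences beginning with $0$. For $0<\alpha<\lambda^+$, choose a mapping $e$ of $\lambda$ onto $\alpha$, and put
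$$C_\alpha=\{\xi^\frown t:\xi<\lambda,\ t\in C_{e(\xi)}\}.$$
Say that $C_\alpha$ *splits* $s$ if $[s]$ meets both $C_\alpha$ and its complement. Each $C_\alpha$ splits the empty sequence.

Let $T$ be a nonvoid tree of finite sequences in $\lambda$ with no infinite branch. Its rank function
$$r(s)=\sup\{r(s^\frown\xi)+1:s^\frown\xi\in T\}$$
takes values below $\lambda^+$. We claim:

(1) *if $T$ contains every sequence split by $C_\alpha$, then $r(\emptyset)\ge\alpha$.*

This is trivial for $\alpha=0$. For $\alpha>0$, the tree $\{s:\xi^\frown s\in T\}$ contains every sequence split by $C_{e(\xi)}$. By induction, $r(\langle\xi\rangle)\ge e(\xi)$ for all $\xi$, and (1) follows.

Next, let $\bigcup_n\mathcal B_n$ be a base of nonvoid open sets in $L$, with each $\mathcal B_n$ discrete. We define disjoint, closed, nowhere dense sets $P_1,P_2,\dots$. For each $B\in\mathcal B_n$, use 4.1 to choose a closed, nowhere dense copy of $\Sigma$ in $B-(P_1\cup\dots\cup P_{n-1})$. Let $P_n$ be the union of these copies. By discreteness, $P_n$ is closed and nowhere dense, and it is their topological sum.

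Fix $\alpha$. We construct $\varphi_\alpha$ so that

(2) *on each copy of $\Sigma$ in $P_n$, the function $2^n\varphi_\alpha$ takes even integer values on $C_\alpha$ and odd integer values off $C_\alpha$.*

Put $h_0=0$, and suppose $h_{n-1}\in C(L)$ is given. In each copy of $\Sigma$ in $P_n$, consider the cylinders that are not split by $C_\alpha$ and on which $h_{n-1}$ varies by at most $2^{-n}$. The maximal ones partition $P_n$ into relatively open sets. On each of them, choose an integer multiple of $2^{-n}$, of the parity required in (2), within $2^{-n}$ of some value of $h_{n-1}$ there. This defines $\theta\in C(P_n)$ with $|\theta-h_{n-1}|\le2^{1-n}$.

By Tietze's theorem, there is $u\in C(L)$, with $|u|\le2^{1-n}$, that equals $\theta-h_{n-1}$ on $P_n$ and vanishes on $P_1\cup\dots\cup P_{n-1}$. Put $h_n=h_{n-1}+u$. The sequence $(h_n)$ converges uniformly, and its limit $\varphi_\alpha$ satisfies (2).

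Now let $J$ be a nonvoid tame set. Then $(\varphi_\alpha)_{\alpha\in J}$ is equicontinuous at every point of some copy of $\Sigma$ in some $P_n$. Each point $t$ of that copy lies in a cylinder on which $|\varphi_\alpha-\varphi_\alpha(t)|<2^{-n}$ for all $\alpha\in J$. By (2), no $C_\alpha$ with $\alpha\in J$ splits this cylinder.

So the tree of sequences split by at least one $C_\alpha$, $\alpha\in J$, has no infinite branch. By (1), $J$ is bounded in $\lambda^+$. ∎

**4.3 LEMMA** *Let $\lambda\ge1$ be a cardinal, $X$ a space, and $L$ a metric space. Assume that*

(α) *every open set in $X$ contains at most $\lambda$ cozero-sets whose union is dense in it;*

(β) *every nonvoid open set in $L$ contains $\lambda$ nonvoid open sets forming a discrete family in $L$.*

*Then $Q(Y)=Q_{cl}(Y)$ for every dense subspace $Y$ of $X\times L$.*

PROOF. Every dense open set in $Y$ is the trace of a dense open set $O$ in $X\times L$. It suffices to find a dense cozero-set contained in $O$.

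Let $\mathcal B$ be a $\sigma$-discrete base of nonvoid sets in $L$. For $B\in\mathcal B$, let $A_B$ be the largest open set with $A_B\times B\subset O$. Choose cozero-sets $W_{B,\xi}\subset A_B$ $(\xi<\lambda)$, possibly void, with union dense in $A_B$. Choose also a discrete family of nonvoid open sets $G_{B,\xi}\subset B$ $(\xi<\lambda)$. Then
$$W=\bigcup_{B,\xi}W_{B,\xi}\times G_{B,\xi}$$
lies in $O$. It is a $\sigma$-discrete union of cozero-sets, hence a cozero-set.

Every nonvoid open set in $X\times L$ contains a nonvoid open rectangle $A\times B\subset O$, with $B\in\mathcal B$. Since $A\subset A_B$, the set $A$ meets some $W_{B,\xi}$. So $A\times B$ meets $W$, and $W$ is dense. ∎

**4.4 LEMMA**

(1) *The equality $Q=Q_{cl}$ passes to open subspaces.*

(2) *If it holds on each member of a cellular family whose union is a dense cozero-set in $X$, then it holds on $X$.*

PROOF. (1). Let $G$ be open in $X$, and continue $f\in Q(G)$ by the value $0$ off $\operatorname{cl}G$. The domain of this continuation contains a dense cozero-set of $X$, whose trace on $G$ serves for $f$.

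(2). Given $f\in Q(X)$, choose in each member a dense cozero-set of that member contained in $\operatorname{dom}f$. Together they form a dense cozero-set of the union, and hence of $X$. ∎

**4.5 THEOREM** *Let $K$ be a compact Oz-space and $M$ a completely metrizable space without isolated points. Then $K\times M$ is fraction-dense. Moreover, $Q(K\times M)=Q_{cl}(K\times M)$ if and only if every cellular family $\mathcal U$ in $K$ satisfies both of the following:*

(1) *$|\mathcal U|<\mathfrak b$, in case some point of $M$ has a compact neighborhood;*

(2) *$|\mathcal U|\le w(G)$ for every nonvoid, nowhere locally compact open set $G$ in $M$.*

PROOF. The first assertion follows from 1.5.

Consider any nonvoid open set $G$ in $M$. If some point of $G$ has a compact neighborhood, then $G$ contains a nonvoid open set that is separable and locally compact. If not, then a nonvoid open subset of least weight is of type $\lambda$, for some $\lambda\le w(G)$.

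*Necessity.* By (1) of 4.4, $Q=Q_{cl}$ on $K\times L$ for every open $L\subset M$. Condition (1) now follows from Theorem 3.5.

Suppose (2) fails. Then there is an open set $L$ of type $\lambda$ such that $K$ has a cellular family of cardinal $\lambda^+$. Let $f\in Q(K\times L)$ be associated with the family of 4.2. Since $f\in Q_{cl}$ and $w(L)=\lambda$, Lemma 3.1 expresses $\lambda^+$ as a union of at most $\lambda$ tame sets. Each has at most $\lambda$ members, which is impossible.

*Sufficiency.* Take a maximal cellular family of open sets $L$ in $M$, each of which is either separable and locally compact or of some type $\lambda$. Its union is a dense cozero-set in $M$. By (2) of 4.4, it suffices to treat each $K\times L$.

In the first case, apply (1) and Theorem 3.5. In the second, cellular families in $K$ have at most $\lambda$ members, by (2). A maximal cellular family of cozero-sets in a given open set then verifies (α) of Lemma 4.3, and (β) is supplied by 4.1. ∎

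REMARK. When $M$ is nowhere locally compact, the proof of the criterion does not use the Oz property. In that case it holds for every compact $K$.

**4.6.** EXAMPLES. Let $D$ be discrete.

1. If $M$ is the space of irrationals, then $Q=Q_{cl}$ on $\beta D\times M$ exactly when $D$ is countable.

2. If $M$ is a Hilbert space of infinite dimension $\lambda$, then $Q=Q_{cl}$ on $\beta D\times M$ exactly when $|D|\le\lambda$. In finite positive dimension, the condition is $|D|<\mathfrak b$.

# 5. Dense Subspaces

**5.1 LEMMA** *Let $V$ be dense and open in $X$. Let $\kappa$ be the least infinite cardinal such that $V$ contains a dense union of at most $\kappa$ cozero-sets of $X$. Then there exist a dense subspace $Y$ of $X\times[0,1]$ and $f\in Q(Y)$ with $\operatorname{den}f=\kappa$.*

PROOF. Let $S=\{q_1,q_2,\dots\}$ be the set of rationals in $(0,1)$, and put $T=[0,1]-S$. Define
$$Y=(X\times[0,1])-(V\times S),\qquad f(x,t)=\sum_{q_n<t}2^{-n}\quad(x\in V,\ t\in T).$$
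The set $V\times T$ is open in $Y$ and dense in $X\times[0,1]$, and $f$ is continuous on it. Taking preimages of cozero-sets under the projection to $X$ shows that $\operatorname{den}f\le\kappa$.

If $x\notin V$, then $(x,q_n)\in Y$. Every neighborhood of this point contains points $(v,t)$ of $V\times T$ with $t<q_n$, and others with $t>q_n$. So $(x,q_n)\notin\operatorname{dom}f$.

Now let $g\in C(Y)$, with $\operatorname{coz}g\subset\operatorname{dom}f$. Then $g$ vanishes on $(X-V)\times S$, hence on $(X-V)\times[0,1]$. Let $T_0$ be countable and dense in $T$. By continuity in $t$, the projection of $\operatorname{coz}g$ to $X$ is
$$\bigcup_{t\in T_0}\operatorname{coz}g(\cdot,t).$$
This is a cozero-set of $X$, and it lies in $V$. Since the projection carries dense sets to dense sets, $\operatorname{den}f\ge\kappa$. ∎

**5.2 THEOREM** *For any space $X$, the following are equivalent.*

(1) *Every dense open set in $X$ contains a dense cozero-set.*

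(2) *$Q(Y)=Q_{cl}(Y)$ whenever $Y$ is dense in the product of $X$ with a metric space.*

(3) *$Q(Y)=Q_{cl}(Y)$ whenever $Y$ is dense in $X\times[0,1]$.*

PROOF. (1) *implies* (2). If $U$ is open in $X$, then $U\cup(X-\operatorname{cl}U)$ contains a dense cozero-set $W$. The set $W\cap U$ is open-and-closed in $W$, so it is a cozero-set of $X$, dense in $U$. Apply Lemma 4.3 with $\lambda=1$.

(2) *implies* (3). This is a special case.

(3) *implies* (1). Apply Lemma 5.1. ∎

When $X$ is a point, (2) is the statement about metric spaces in [FGL, 3.3].

**5.3.** COUNTEREXAMPLES. In 5.1, take $X=\beta D$ and $V=D$, where $D$ is uncountable and discrete. A cozero-set of $\beta D$ that lies in $D$ is $\sigma$-compact, hence countable. So $\operatorname{den}f=|D|$. By 1.5, $Y$ is an Oz-space, and by (c) of 1.1, $\beta Y$ is fraction-dense.

1. Let $|D|>\mathfrak d$. Then $Y$ shows that local compactness cannot be dropped from Lemma 2.1. Also, $\beta Y$ shows that the bound $\mathfrak d$ for compact Oz-spaces does not extend to compact fraction-dense spaces. Indeed, no cardinal bounds $\operatorname{den}f$ on that class.

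2. Let $|D|=\aleph_1$. Then $\beta Y$ is compact and fraction-dense, but not strongly fraction-dense. Its cellularity is that of the dense subspace $D\times T$, namely $\aleph_1$. By the remark in 1.3, no smaller cellularity is possible. Among compact Oz-spaces, on the other hand, every example has a cellular family of cardinal $\mathfrak b$ (2.4), and cellularity $\mathfrak b$ occurs (3.5).
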